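\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\ki}{k^I}
\newcommand{\kf}{k^F}
\newcommand{\ri}{r^I}
\newcommand{\rf}{r^F}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Optimal Conversion Bandwidth for MDS Convertible Codes\\ with Regrouping of Subsymbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for all parameters, the minimum bandwidth cost of converting one systematic MDS code into another when the data stay in place but the subsymbols of a node may join different final codewords. The optimum is given by a single formula involving a hypergeometric expectation. The lower bound covers nonlinear codes and every data layout, and it is attained by linear codes that only read subsymbols. In the split regime with $\rf<\kf$ and $\rf<\ri<\ki$, the optimum lies strictly below the recently determined minimum for indivisible symbols, and the ratio between the two is unbounded. We also allow a node to combine the symbols that it stores. The minimum cost per unit of data is then a function of the two storage overheads alone, up to an additive error of $(2\min\{\ri,\rf\})^{-1/2}$.
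\end{abstract}

\section{Introduction}

A distributed storage system protects $k$ data symbols by storing them, together with $r=n-k$ parity symbols, on $n$ different nodes. With an MDS code, any $r$ of these nodes may fail. The best choice of $n$ and $k$ changes as the disks age~\cite{KRG19}, and re-encoding everything at each change is expensive. Maturana and Rashmi~\cite{MR22} introduced \emph{convertible codes} to make the passage from an initial $[n^I,\ki]$ code to a final $[n^F,\kf]$ code cheap.

Most work concerns the \emph{merge regime} $\kf=\lambda\ki$ and the \emph{split regime} $\ki=\lambda\kf$, where $\lambda\ge2$ is an integer. The \emph{access cost} counts the symbols touched by a conversion, and for linear MDS codes it is known for all parameters~\cite{MR22,MMR20}. The \emph{bandwidth cost} counts the subsymbols transferred. Its minimum in the merge regime was found in~\cite{MR23}. For the split regime, Maturana and Rashmi~\cite{MR22split} gave an information-flow bound, observed that it is not always achievable, and conjectured a stronger bound. Wang and Hu~\cite{WH25} and Singhvi, Chopra and Rashmi~\cite{SCR25} obtained tight bounds for $\ri\le\kf$. Wang and Hu~\cite{WH26} then settled the remaining range for stable linear conversions. These results say that splitting is costly. For example, halving both $k$ and $r$ leaves the storage overhead unchanged, yet it requires reading more than a third of the data.

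All these works treat an unchanged symbol as indivisible: its subsymbols enter the same final codeword. We call this the \emph{classical model}. The cost of a conversion gives no reason for this restriction. Suppose that four data nodes store $(a_1,a_2)$, $(b_1,b_2)$, $(c_1,c_2)$ and $(d_1,d_2)$, and that the final code is a $[3,2]$ code. A classical conversion pairs the nodes once and for all. One could instead form the four parities
\begin{equation}\label{eq:toy}
a_1+b_1,\qquad c_1+d_1,\qquad a_2+c_2,\qquad b_2+d_2 .
\end{equation}
No data move, the same amount is written, and every final codeword is still an MDS codeword on distinct nodes. For a suitable $[7,4]$ initial MDS code, however, the amount read drops from $4/7$ of the data, which is the classical minimum~\cite{WH25}, to $1/2$. The reason is as follows. The initial parities that are read must be built from final parities and from data that are read. They must also protect against $\ri$ failures that all hit one final codeword. If the groups vary from one subsymbol to the next, no set of failures is concentrated in this way. This paper determines exactly how much such \emph{regrouping} can save.

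Spreading short codewords over many subsets of nodes is the idea of parity declustering~\cite{HG92} and of layered regenerating codes~\cite{TSAVK15}, where it serves node repair. Placement has been used to reduce conversion traffic in storage scaling~\cite{ZHLZ18}, in elastic Reed--Solomon codes~\cite{WSL20} and in stripe merging~\cite{YHWLF21}. To our knowledge, neither its effect on the bounds above nor the optimum over all layouts has been determined before.

\subsection{Our Contribution}

Let $M$ be the number of data subsymbols and $R$ the number of subsymbols downloaded. The amount written is fixed, so $R$ is the quantity to minimize. Let $\rho^I=\ri/\ki$ and $\rho^F=\rf/\kf$ be the storage overheads.

\begin{itemize}
\item \textbf{The exact optimum for all parameters.}
Put $\kappa=\min\{\ki,\kf\}$ and $\bar r=\min\{\rf,\kappa\}$. Draw $\min\{\ri,\ki\}$ of $\ki$ objects at random without replacement, and let $\xi$ count the draws that lie in a fixed set of $\kappa$ objects. The minimum of $R/M$ over all layouts and all codes is
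\begin{equation}\label{eq:Phi}
\Phi=1-\Bigl(1-\frac{\bar r}{\kappa}\Bigr)\theta,
\qquad\text{where}\quad
\theta=\frac{\E\,\xi}{\E\max\{\xi,\bar r\}}
\end{equation}
(Theorems~\ref{thm:lower} and~\ref{thm:tight}). No divisibility relation between $\ki$ and $\kf$ is assumed. For $\kf\le\ki$ the final code can be a Reed--Solomon code. In the split regime, $O(\varepsilon^{-2}\log(\ki/\rf))$ subsymbols per symbol suffice to come within $\varepsilon$ of $\Phi$ (Theorem~\ref{thm:small}).

\item \textbf{Computation at the nodes.}
A further saving appears for $\kf>\ki$ if a node may combine symbols of different initial codewords. We find the exact optimum when the data occupy $\max\{\ki,\kf\}$ nodes that hold no initial parities (Theorems~\ref{thm:compact} and~\ref{thm:tight}). Over arbitrary placements, and for $\rho^F<1$, the optimum is within $(2\min\{\ri,\rf\})^{-1/2}$ of
\begin{equation}\label{eq:c}
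c=1-(1-\rho^F)\min\{1,\rho^I/\rho^F\}
\end{equation}
(Theorems~\ref{thm:cut} and~\ref{thm:capacity}). Asymptotically, then, only the overheads matter. If the overhead does not increase, then $c=\rho^F$, and a conversion downloads essentially only as much as it writes.

\item \textbf{Comparison with prior work.}
In the split regime, $\Phi$ is strictly smaller than the classical optimum of~\cite{MR22split,WH25,SCR25,WH26} whenever $\rf<\kf$ and $\rf<\ri<\ki$, and the ratio is unbounded. Moreover, $c$ is the information-flow bound of~\cite{MR22split}, which regrouping therefore makes asymptotically tight. Details are given in Section~\ref{sec:conclusion}.
\end{itemize}

\subsection{Preliminaries}

We write $[m]=\{1,\dots,m\}$ and $z^+=\max\{z,0\}$, and $\bar E$ is the complement of a set $E$. Let $\Hyp(N,u,m)$ be the distribution of $|S\cap E|$, where $S$ is a fixed $u$-subset and $E$ a uniformly random $m$-subset of $[N]$. Its mean is $um/N$, and its variance is at most its mean. Entropies are taken to base $q$.

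A \emph{systematic $[n,k,\ell]$ MDS array code} appends $r=n-k$ parity symbols to $k$ data symbols so that any $k$ of the $n$ symbols determine the data. Each symbol is a vector of $\ell$ \emph{subsymbols} from $\F$, and the code is \emph{scalar} if $\ell=1$. We do not assume linearity in the lower bounds. A linear systematic code is MDS if and only if, for any $m$ data symbols and any $m$ parity symbols, the corresponding $m\ell\times m\ell$ block of the generator matrix is nonsingular.

\begin{definition}[Grouping]
Let $M$ data subsymbols be stored on a set of nodes. A \emph{$(k,\ell)$-grouping} divides them into messages, and each message into $k$ symbols of $\ell$ subsymbols. Every symbol must lie on one node, and the symbols of a message must lie on distinct nodes.
\end{definition}

\begin{definition}[MDS Convertible Code with Regrouping]\label{def:code}
Let $\ki,\ri,\kf,\rf$ be positive integers, $n^I=\ki+\ri$ and $n^F=\kf+\rf$. An \emph{MDS convertible code with regrouping} consists of the following.
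\begin{itemize}
\item A placement of $M$ data subsymbols on nodes, with an initial $(\ki,\ell^I)$-grouping and a final $(\kf,\ell^F)$-grouping.
\item Systematic MDS array codes with parameters $[n^I,\ki,\ell^I]$ and $[n^F,\kf,\ell^F]$, which encode the initial and the final messages. The symbols of each initial codeword lie on distinct nodes.
\item A conversion procedure, in which a coordinator downloads information from the initial codewords, computes all final parity symbols, and writes them to new nodes.
\end{itemize}
\end{definition}

The data subsymbols never move. The write bandwidth cost is $W=\rho^FM$, the read bandwidth cost $R$ is the number of subsymbols downloaded, and the total cost is $R+W$. The classical stable model is the case in which $\ell^I=\ell^F$ and every final data symbol is an initial data symbol. (For $\ki=\kf$ one could also retain old parities, which we do not consider.)

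The downloads are fixed functions, and we distinguish two kinds.
\begin{itemize}
\item They are \emph{symbolwise} if each initial symbol supplies a function of itself. This includes \emph{reading}, where a subset of its subsymbols is supplied, as in~\cite{WH25,WH26}.
\item They are \emph{nodewise} if each node supplies a function of all the initial symbols that it stores.
\end{itemize}
Formula~\eqref{eq:Phi} refers to symbolwise downloads. A code is \emph{compact} if its data lie on $\max\{\ki,\kf\}$ nodes and these nodes store no initial parity. When the initial code has $\ki$ data nodes and a single codeword, as in the split regime, this holds automatically.

From now on we abbreviate
\[
K=\ki,\qquad s=\ri,\qquad k=\kf,\qquad r=\rf,\qquad a=\min\{s,K\},\qquad \lambda=K/\kappa .
\]
Thus $\xi\sim\Hyp(K,\kappa,a)$, and $\lambda$ need not be an integer.

\subsection{Organization of This Paper}

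Section~\ref{sec:entropy} proves an entropy inequality that holds for every final grouping. Section~\ref{sec:lower} derives the lower bounds, and Section~\ref{sec:constructions} gives the matching constructions. Section~\ref{sec:conclusion} compares the results with the classical ones. The example~\eqref{eq:toy} is completed in Appendix~\ref{app}.

\section{An Entropy Inequality for Regrouped Codewords}\label{sec:entropy}

We begin with an identity for the hypergeometric distribution. Let $\xi_m\sim\Hyp(K,\kappa,m)$ and $\xi'_m\sim\Hyp(K-1,\kappa-1,m)$, and define
\[
g(m)=\E\min\{\xi_m,\bar r\}\quad(0\le m\le K),\qquad
p_m=\Pr[\xi'_m<\bar r]\quad(0\le m<K).
\]
Then $g(0)=0$ and $g(K)=\bar r$. Since $\E\,\xi=a/\lambda$ and $\max\{\xi,\bar r\}=\xi+\bar r-\min\{\xi,\bar r\}$, we have
\begin{equation}\label{eq:theta}
\frac1\theta=1+\frac{\lambda(\bar r-g(a))}{a}.
\end{equation}

\begin{lemma}\label{lem:g}
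For $0\le m<K$ we have $g(m+1)-g(m)=p_m/\lambda$. Moreover, $g(m)/m$ is nonincreasing for $1\le m\le K$.
\end{lemma}

\begin{proof}
Order $[K]$ uniformly at random, let $E_m$ consist of the first $m$ elements, and fix a $\kappa$-set $S$. The quantity $\min\{|S\cap E_m|,\bar r\}$ grows by one at step $m+1$ exactly when the new element lies in $S$ and $|S\cap E_m|<\bar r$. The first event has probability $1/\lambda$. Given the first, the second has probability $p_m$. Since $p_m$ is nonincreasing, $g$ is concave, and the last claim follows from $g(0)=0$.
\end{proof}

Consider a code with symbolwise downloads, and put $\ell=\ell^I$. Single out one initial codeword and give all other initial messages fixed values. Let the data symbols $X_1,\dots,X_K$ of this codeword be independent and uniform, and identify $v\in[K]$ with the node that stores $X_v$. Let $Y$ be the list of its parity symbols. Write $D_v$ for the download from $X_v$, put $D=(D_1,\dots,D_K)$, and write $P$ for the download from $Y$. Let $Z$ be the list of all final parity symbols. Apart from the MDS property of the final codewords, we use only two facts.
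\begin{enumerate}
\item[(F1)] $D_v$ is a function of $X_v$, $P$ is a function of $Y$, and $Z$ is a function of $(D,P)$.
\item[(F2)] $Y$ has $s\ell$ subsymbols. If $s\le K$, then $Y$ and any $K-s$ data symbols determine the others.
\end{enumerate}
The amount of data left unknown by the downloads from the data symbols is
\[
U=\sum_{v=1}^K H(X_v\mid D_v).
\]
A function $D_v$ may mix subsymbols that belong to different final codewords, so the final codewords cannot be analyzed one at a time. We analyze one node at a time instead, using the argument behind Shearer's inequality~\cite{CFGS86}.

\begin{lemma}\label{lem:key}
Let $0\le m\le K$, and let $E$ be a uniformly random $m$-subset of $[K]$. For every final grouping,
\[
\E_E\, I(Z;X_{\bar E}\mid D)\ \ge\ \frac{\bar r-g(m)}{\kappa}\,U .
\]
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_K$ be a uniformly random ordering of $[K]$, and put $E_j=\{v_1,\dots,v_j\}$. For each ordering, the chain rule gives
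\begin{equation}\label{eq:chain}
I(Z;X_{\bar E_m}\mid D)=\sum_{j=m}^{K-1}I(Z;X_{v_{j+1}}\mid D,X_{\bar E_{j+1}}).
\end{equation}
Fix $j$, and write $v=v_{j+1}$ and $B=\bar E_{j+1}$. Let $G\subseteq[\ell]$ index those subsymbols of $X_v$ whose final message has fewer than $\bar r$ symbols on the nodes of $E_j$. Once $X_B$ is known, such a message has at most $r$ unknown symbols, namely those on $E_j$ and the one on $v$. Its $r$ parity symbols determine them. Hence $X_{v,G}$ is a function of $(Z,X_B)$. As the pairs $(X_u,D_u)$ are independent,
\begin{align*}
I(Z;X_v\mid D,X_B)&\ge H(X_{v,G}\mid D,X_B)=H(X_{v,G}\mid D_v)\\
&\ge\sum_{i\in G}H(X_{v,i}\mid D_v,X_{v,1},\dots,X_{v,i-1}).
\end{align*}
Given $v$, the set $E_j$ is a uniformly random $j$-subset of the other $K-1$ nodes. A final message with a symbol on $v$ occupies at most $\kappa-1$ of those nodes. Each $i\in[\ell]$ therefore belongs to $G$ with probability at least $p_j$, and the conditional expectation of the last sum is at least $p_jH(X_v\mid D_v)$.

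Averaging over $v$, the $j$-th term of~\eqref{eq:chain} has expectation at least $p_jU/K$. Lemma~\ref{lem:g} gives $\sum_{j=m}^{K-1}p_j=\lambda(\bar r-g(m))$, which completes the proof.
\end{proof}

\section{Lower Bounds on Bandwidth Cost}\label{sec:lower}

\begin{thm}\label{thm:lower}
Every MDS convertible code with regrouping and symbolwise downloads satisfies $R\ge\Phi M$.
\end{thm}

\begin{proof}
Work with one initial codeword, as in Section~\ref{sec:entropy}. Let $x$ and $y$ be the numbers of subsymbols in $D$ and $P$. Then
\begin{equation}\label{eq:xy}
x\ge H(D)=K\ell-U,\qquad y\ge H(Z\mid D)\ge\frac{\bar r}{\kappa}\,U ,
\end{equation}
where the second chain uses (F1) and Lemma~\ref{lem:key} with $m=0$. We claim that
\begin{equation}\label{eq:U}
U\le\theta K\ell .
\end{equation}
If $s\ge K$, then $\xi=\kappa$ and $\theta=1$, and the claim is clear. Otherwise $a=s$. For any $s$-subset $E$ of $[K]$, (F1) and (F2) give
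\begin{align}
I(Z;X_{\bar E}\mid D)&\le I(Y;X_{\bar E}\mid D)=H(Y\mid D)-H(Y\mid D,X_{\bar E})\notag\\
&\le s\ell-H(X_E\mid D,X_{\bar E})=s\ell-\sum_{v\in E}H(X_v\mid D_v).\label{eq:reverse}
\end{align}
Average over $E$ and apply Lemma~\ref{lem:key} with $m=s$. This yields
\[
\frac{\bar r-g(s)}{\kappa}\,U\le s\ell-\frac sK\,U ,
\]
which is~\eqref{eq:U}, by~\eqref{eq:theta}. Combining~\eqref{eq:xy} and~\eqref{eq:U}, we obtain
\[
x+y\ge K\ell-\Bigl(1-\frac{\bar r}{\kappa}\Bigr)U\ge\Phi K\ell .
\]
Summing over the initial codewords proves the theorem.
\end{proof}

\begin{remark}
Inequality~\eqref{eq:reverse} is an entropic counterpart of the rank inequalities of Wang and Hu~\cite{WH25,WH26}; see also~\cite{SCR25}. In those works, $E$ is chosen according to the fixed partition into final codewords. Lemma~\ref{lem:key} allows us to choose $E$ without knowing the grouping.
\end{remark}

\begin{remark}
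Moving data does not help. Suppose that the coordinator may also rewrite some data subsymbols on other nodes before the final grouping is formed. Include these subsymbols in $Z$, and include those that come from $X_v$ in $G$. The proofs of Lemma~\ref{lem:key} and Theorem~\ref{thm:lower} then go through unchanged.
\end{remark}

We turn to nodewise downloads. Now let all $M$ data subsymbols be independent and uniform, and let $X_{\bar E}$ denote the data stored outside a set $E$ of nodes. The final messages are independent, and the parities of each determine any $r$ of its symbols from the others. Hence
\begin{equation}\label{eq:erase}
H(Z\mid X_{\bar E})\ge\ell^F\sum_F\min\{r,|F\cap E|\},
\end{equation}
where $F$ runs over the node sets of the final messages, with multiplicity. For $k>\max\{K,r\}$, let $\eta\sim\Hyp(k,K,r)$ and define
\begin{equation}\label{eq:Psi}
\Psi=1-(1-\rho^F)\psi,\qquad\text{where}\quad\psi=\frac{\E\min\{\eta,s\}}{\E\,\eta}.
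\end{equation}

\begin{thm}\label{thm:compact}
Every compact MDS convertible code with regrouping and nodewise downloads satisfies
\[
R\ge\begin{cases}\Phi M&\text{if }k\le K,\\ \Psi M&\text{if }k>\max\{K,r\}.\end{cases}
\]
In the remaining case $K<k\le r$ we have $R\ge M$.
\end{thm}

\begin{proof}
If $k\le K$, every initial message has one symbol on each of the $K$ data nodes. Let $X_v$ be the entire content of node $v$, let $Y$ be the list of all initial parities, and put $\ell=M/K$. Then (F1) and (F2) hold, and the proof of Theorem~\ref{thm:lower} applies. If $k\le r$, then $Z$ determines the data, so $R\ge M$.

Now let $k>\max\{K,r\}$. Let $x$ be the total download from the $k$ data nodes and $y$ the total download from the other nodes. Take a set $E$ of $r$ data nodes, and let $x_E$ be the download from $E$. Every final message has $r$ symbols on $E$, so~\eqref{eq:erase} gives $H(Z\mid X_{\bar E})\ge\rho^FM$. Given $X_{\bar E}$, the parities of an initial message with node set $J$ have entropy at most $\ell^I\min\{s,|J\cap E|\}$. Therefore
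\[
\rho^FM\le x_E+\min\Bigl\{y,\ \ell^I\sum_J\min\{s,|J\cap E|\}\Bigr\}.
\]
For uniformly random $E$ we have $\E\,x_E=\rho^Fx$, and each $|J\cap E|$ is distributed as $\eta$. Since $\E\,\eta=\rho^FK$, the second argument of the outer minimum has expectation $(M/K)\,\E\min\{\eta,s\}=\psi\rho^FM$. It follows that $y\ge\rho^F(M-x)$ and $x\ge(1-\psi)M$. Thus $R\ge\rho^FM+(1-\rho^F)x\ge\Psi M$.
\end{proof}

The next bound allows any number of nodes, and a node may store both data and parities.

\begin{thm}\label{thm:cut}
If $r<k$, every MDS convertible code with regrouping and nodewise downloads satisfies
\[
R/M\ge c-\frac1{2\sqrt r}.
\]
\end{thm}

\begin{proof}
Note that $c=\max\{\rho^F,\,1-(1-\rho^F)\rho^I/\rho^F\}$. Taking $E$ to be the set of all nodes in~\eqref{eq:erase} gives $R\ge H(Z)\ge\rho^FM$.

For any set $E$ of nodes, $Z$ is determined by $X_{\bar E}$, the downloads from $E$, and the initial parities stored outside $E$. Put each node in $E$ independently with probability $\rho^F$. Then
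\[
\E_E\,H(Z\mid X_{\bar E})\le\rho^FR+(1-\rho^F)\rho^IM .
\]
Each $|F\cap E|$ is a binomial variable $T$ with mean $r$ and variance at most $r$. So $\E\min\{r,T\}=r-\frac12\E|T-r|\ge r-\frac12\sqrt r$. By~\eqref{eq:erase}, the left side above is at least $\rho^FM\bigl(1-\frac1{2\sqrt r}\bigr)$. Dividing by $\rho^FM$ finishes the proof.
\end{proof}

\section{Constructions Attaining the Bounds}\label{sec:constructions}

As in algebraic network coding~\cite{KM03}, we choose coefficients outside the zero sets of finitely many determinants. A nonzero polynomial whose degree in each variable is less than $q$ does not vanish at some point over $\F$. We also use a simple observation. If $u\le N$ and $u\mid Nb$, then $b$ subsymbols on each of $N$ nodes admit a $(u,1)$-grouping: list the nodes cyclically $b$ times, and cut the list into blocks of length $u$.

Our first construction converts one initial codeword into scalar $[\kappa+r,\kappa]$ codewords. Assume $r<\kappa$. Let $\cF$ be a family of $\kappa$-subsets of $[K]$, possibly with repetitions, in which each point lies in exactly $d$ members. Thus $|\cF|=\lambda d$. Put
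\[
\varphi(E)=\sum_{F\in\cF}\min\{r,|F\cap E|\}\qquad(E\subseteq[K]).
\]

\begin{lemma}\label{lem:narrow}
Let $b\ge0$ be an integer with $\kappa\mid Kb$, and put $\ell=d+b$. Let $\gamma_1,\dots,\gamma_s$ be nonnegative integers with sum $\lambda rd$ such that
\begin{equation}\label{eq:hall}
\sum_{j\in J}\gamma_j\le b|E|+\varphi(E)\qquad\text{for all }J\subseteq[s],\ E\subseteq[K]\text{ with }|J|=|E| .
\end{equation}
Suppose that $q>\max\{\kappa+r,\binom{K+s}{s}\}$. Then there are a linear systematic $[K+s,K,\ell]$ MDS array code and a $(\kappa,1)$-grouping of its data with the following property. The parities of all groups under a systematic $[\kappa+r,\kappa]$ Reed--Solomon code can be computed after reading
\[
Kb+\lambda rd=\Bigl(1-\Bigl(1-\frac r\kappa\Bigr)\frac d\ell\Bigr)K\ell
\]
subsymbols.
\end{lemma}

\begin{proof}
In each data symbol $X_v$, mark $b$ subsymbols as \emph{read}, and assign the other $d$ to the members of $\cF$ that contain $v$. Each member of $\cF$ is then a group. Divide the read subsymbols into groups by the observation above.

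Regard subsymbols as linear forms in the data. Let $\cV$ be spanned by the $Kb$ read subsymbols and the $\lambda rd$ Reed--Solomon parities of the members of $\cF$. These forms are independent, and the parities of all groups lie in $\cV$. Restrict the forms to $X_E$ by setting the other data to zero. The groups use disjoint variables, and the $r$ parities of $F$ restrict to a space of dimension $\min\{r,|F\cap E|\}$. Hence $\cV$ restricts to a space of dimension $b|E|+\varphi(E)$.

Taking $|E|=1$ in~\eqref{eq:hall} shows that $\gamma_j\le\ell$. Define the $j$-th initial parity symbol as follows. Its first $\gamma_j$ subsymbols are elements of $\cV$, and its other subsymbols are arbitrary linear forms. All coefficients, with respect to fixed bases, are distinct indeterminates. We need two properties.
\begin{enumerate}
\item For nonempty $J$ and $E$ with $|J|=|E|$, the $|J|\ell$ forms in the parity symbols indexed by $J$ are independent on $X_E$.
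\item The read data subsymbols and the first $\gamma_j$ subsymbols of each parity symbol $j$ form a basis of $\cV$.
\end{enumerate}
Each condition says that a determinant is nonzero, and each determinant is a nonzero polynomial. For the first, \eqref{eq:hall} lets us choose $\sum_{j\in J}\gamma_j$ forms in $\cV$ that are independent on $X_E$, and the unrestricted forms complete them to a basis. For the second, specialize the $\lambda rd$ forms to the parities of the members of $\cF$.

There are $\binom{K+s}{s}$ determinants in all. Each has degree at most one in each indeterminate, so some choice of coefficients in $\F$ makes all of them nonzero. The first property is the MDS property. The second gives the conversion procedure.
\end{proof}

Our second construction increases the dimension.

\begin{lemma}\label{lem:widen}
Let $k>\max\{K,r\}$, let $q$ be sufficiently large, and fix any scalar linear systematic $[K+s,K]$ MDS code. There is a compact convertible code with this initial code, a linear final code and linear nodewise downloads, which downloads $(1-\psi)M$ subsymbols from the data nodes and $\psi\rho^FM$ from the parity nodes.
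\end{lemma}

\begin{proof}
Use $k$ data nodes and $s$ parity nodes, and let $L=s\cdot r!$. Place $L$ initial messages on every $K$-subset $J$ of the data nodes, and store the $j$-th parity of every message on parity node $j$. Each data node holds $\ell=L\binom{k-1}{K-1}$ subsymbols. These form one symbol of the single final message, so $M=k\ell$.

Fix a set $E$ of $r$ data nodes. From each codeword on $J$, with $t=|J\cap E|$, select $\min\{s,t\}$ parity subsymbols and $t-\min\{s,t\}$ of the $t$ data subsymbols on $E$. By the MDS property, the selected subsymbols and $X_{\bar E}$ determine $X_E$. Rotate the choices cyclically among the $L$ codewords on $J$. Then the $s$ parity nodes are used equally often, and so are the nodes of $J\cap E$. The number of selected parity subsymbols is
\[
L\sum_J\min\{s,|J\cap E|\}=\psi L\sum_J|J\cap E|=\psi r\ell ,
\]
and $r\ell$ subsymbols are selected in all. By the symmetry of the family of all $K$-subsets, each parity node supplies $\psi r\ell/s$ of them and each node of $E$ supplies $(1-\psi)\ell$. In particular, these numbers are integers.

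Now let every data node send $(1-\psi)\ell$ linear combinations of its content, and every parity node $\psi r\ell/s$, with indeterminate coefficients. For each $E$, restrict to $X_E$ the $r\ell$ forms sent by $E$ and by the parity nodes. Their determinant is a nonzero polynomial, because it is nonzero at the selection above. Choose coefficients for which all these determinants are nonzero.

On any $m\le r$ data nodes, the downloaded forms now restrict to the full space of $m\ell$ forms. Define the $r$ final parity symbols as linear combinations of the downloads, again with indeterminate coefficients. Every determinant in the MDS condition for the final code is then a nonzero polynomial, and we choose coefficients that make all of them nonzero.
\end{proof}

\begin{thm}\label{thm:tight}
The bounds of Theorems~\ref{thm:lower} and~\ref{thm:compact} are attained for all parameters by compact linear codes over every sufficiently large field. The bound $\Phi M$ is attained by reading subsymbols. If $r<k\le K$, one can use a single initial codeword, a Reed--Solomon final code, and any field of size $q>\max\{n^F,\binom{n^I}{\ri}\}$.
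\end{thm}

\begin{proof}
Whenever the bound equals $M$, store $Kk$ subsymbols on each of $\max\{K,k\}$ nodes and re-encode. The bound $\Psi M$ is attained by Lemma~\ref{lem:widen}. It remains to attain $\Phi M$ when $r<\kappa$.

Let $\cF$ consist of $t$ copies of the family of all $\kappa$-subsets of $[K]$. Then $d=t\binom{K-1}{\kappa-1}$ and $\varphi(E)=\lambda d\,g(|E|)$. Put
\[
b=\frac{\lambda d\,(r-g(a))}{a},\qquad
\gamma_j=\frac{\lambda rd}{a}\quad(j\le a),\qquad\gamma_j=0\quad(j>a),
\]
and choose $t$ so that these are integers and $\kappa\mid b$. For $|J|=|E|=m$ we have $m\le a$, and Lemma~\ref{lem:g} gives
\[
\sum_{j\in J}\gamma_j\le\frac{m\lambda rd}{a}=mb+\lambda d\,\frac{m\,g(a)}{a}\le mb+\lambda d\,g(m).
\]
So~\eqref{eq:hall} holds. By~\eqref{eq:theta} we have $d/\ell=\theta$, and Lemma~\ref{lem:narrow} reads exactly $\Phi K\ell$ subsymbols. If $k\le K$, then $\kappa=k$ and we are done.

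If $k>K$, then $\kappa=K$. After reading $\Phi K\ell$ subsymbols of an initial codeword, the coordinator knows the parities of $\ell$ codewords of a scalar $[K+r,K]$ Reed--Solomon code. We call these codewords its layers. Apply Lemma~\ref{lem:widen} to this Reed--Solomon code, that is, with $s$ replaced by $r$. As $\eta\le r$, we get $\psi=1$. The final parities of that lemma are therefore linear functions of the Reed--Solomon parities alone.

Place initial codewords on $k$ data nodes in the pattern of Lemma~\ref{lem:widen}. For each $i\in[\ell]$, let their $i$-th layers form one final message. The coordinator computes all final parities without further reading.
\end{proof}

\begin{remark}
The optimum does not depend on the field, and it does not rely on $\ell^I\ne\ell^F$. An array code over an extension of $\F$ is an array code over $\F$ with larger symbols. To equalize the symbol sizes, place $\ell^I\ell^F$ copies of a construction on the same nodes. Bundle the copies of each initial codeword $\ell^F$ at a time, and those of each final codeword $\ell^I$ at a time. Both codes then have symbol size $\ell^I\ell^F$, and $R/M$ is unchanged.
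\end{remark}

The family of all $\kappa$-subsets is large. A few random partitions do almost as well.

\begin{thm}\label{thm:small}
Let $K=\lambda k$ with an integer $\lambda\ge2$, let $r<k$, and let $q>\max\{n^F,\binom{n^I}{\ri}\}$. For every $\ell\ge1$ there is a linear code with $\ell^I=\ell$ and a Reed--Solomon final code, which reads
\[
R\le\Bigl(\Phi+\sqrt{\frac{2\ln(6K/r)}{\ell}}+\frac2\ell\Bigr)M
\]
subsymbols.
\end{thm}

\begin{proof}
Put $\tau=\sqrt{2\ell\ln(6K/r)}$ and $d=\lfloor\theta(\ell-\tau-1)\rfloor$, so that $d/\ell\ge\theta-(\tau+2)/\ell$. If $d\le0$, then $\theta\le(\tau+2)/\ell$, and reading all the data meets the bound. Otherwise let $b=\ell-d$. By~\eqref{eq:theta},
\begin{equation}\label{eq:b}
b\ge\frac{\lambda d\,(r-g(a))}{a}+\tau+1 .
\end{equation}
Let $\cF$ be the union of $d$ partitions of $[K]$ into $k$-sets, obtained from a fixed partition by independent uniformly random permutations. For $|E|=m$, the variable $\varphi(E)$ has mean $\lambda d\,g(m)$. If $m\le r$, it is constant.

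For $m>r$, reveal the positions of the points of $E$ under the $d$ permutations one at a time. A transposition in one permutation changes $\varphi(E)$ by at most one. The resulting martingale thus has $dm$ steps, each of absolute value at most one. Azuma's inequality and $d\le\ell$ give
\[
\Pr\bigl[\varphi(E)<\lambda d\,g(m)-\tau m\bigr]\le\exp\Bigl(-\frac{\tau^2m}{2d}\Bigr)\le\Bigl(\frac r{6K}\Bigr)^m .
\]
There are at most $(3K/r)^m$ sets of size $m>r$, and $\sum_{m\ge2}2^{-m}<1$. Hence some $\cF$ satisfies $\varphi(E)\ge\lambda d\,g(|E|)-\tau|E|$ for all $E$.

Divide $\lambda rd$ as evenly as possible among $\gamma_1,\dots,\gamma_a$, and let the other $\gamma_j$ be zero. For $|J|=|E|=m$, inequality~\eqref{eq:b} and Lemma~\ref{lem:g} give
\[
\sum_{j\in J}\gamma_j\le m\Bigl(\frac{\lambda rd}a+1\Bigr)\le m(b-\tau)+\lambda d\,g(m)\le mb+\varphi(E).
\]
Lemma~\ref{lem:narrow} applies and yields $R/M\le\Phi+(\tau+2)/\ell$.
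\end{proof}

\begin{thm}\label{thm:capacity}
Let $r<k$, and let $R^*$ be the infimum of $R/M$ over all MDS convertible codes with regrouping and nodewise downloads. Then
\[
c-\frac1{2\sqrt r}\le R^*\le c+\frac1{\sqrt{2\min\{r,s\}}}.
\]
If $k\le K$, then $\Phi\le c+\frac1{2\sqrt r}$, so the upper bound is achieved by reading subsymbols.
\end{thm}

\begin{proof}
The lower bound is Theorem~\ref{thm:cut}. Let $\theta_0=\min\{1,\rho^I/\rho^F\}$. By Theorem~\ref{thm:tight}, it suffices to show that $\theta\ge\theta_0-\frac1{2\sqrt r}$ for $k\le K$ and that $\psi\ge\theta_0-\frac1{\sqrt{2s}}$ for $k>K$.

Let $k\le K$. If $s\ge K$, then $\theta=1$. Otherwise $\mu=\E\,\xi=sk/K$ satisfies $\theta_0=\mu/\max\{\mu,r\}$. Since $\E(\xi-\mu)^+=\frac12\E|\xi-\mu|\le\frac12\sqrt\mu$, we have
\[
\E\max\{\xi,r\}\le\max\{\mu,r\}+\tfrac12\sqrt\mu\le\max\{\mu,r\}\Bigl(1+\frac1{2\sqrt r}\Bigr),
\]
and the claim follows.

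Let $k>K$. Then $\nu=\E\,\eta=rK/k$ satisfies $\theta_0=\min\{\nu,s\}/\nu$. If $\nu\ge s/2$, then
\[
\E\min\{\eta,s\}\ge\min\{\nu,s\}-\E(\nu-\eta)^+\ge\min\{\nu,s\}-\tfrac12\sqrt\nu ,
\]
so $\psi\ge\theta_0-\frac1{2\sqrt\nu}\ge\theta_0-\frac1{\sqrt{2s}}$. If $\nu<s/2$, use $(\eta-s)^+\le(\eta-\nu)^2/(4(s-\nu))$. Taking expectations gives $1-\psi\le\frac1{4(s-\nu)}\le\frac1{2s}\le\frac1{\sqrt{2s}}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined the minimum bandwidth cost of systematic MDS conversion with symbolwise downloads, over all parameters and all layouts. It is attained by spreading the final codewords evenly over all subsets of the data nodes when $k\le K$, and the initial codewords when $k>K$. We now compare it with the classical results, which remain valid in their own model.

\begin{itemize}
\item In the merge regime, $\xi=a$ is constant and $\Phi$ equals the classical optimum of~\cite{MR23}. Theorems~\ref{thm:lower} and~\ref{thm:tight} show that the same cost per unit of data is optimal for every $k>K$. Nodewise downloads reduce it to $\Psi$.

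\item In the split regime with $r\ge k$, $s\le r$ or $s\ge K$, $\Phi$ equals the classical optimum~\cite{MR22split,WH25,WH26}. Regrouping gains nothing here.

\item In the split regime with $r<k$ and $r<s<K$, $\Phi$ is strictly smaller than the classical optimum for stable linear conversions. That optimum is attained~\cite{MR22split,WH25,WH26}, so it suffices to rule out a classical linear code with $R=\Phi M$. For such a code, equality holds in~\eqref{eq:xy} and~\eqref{eq:U}, so $x=(1-\theta)K\ell$ and $y=\lambda r\theta\ell$. Put $t=\min\{k,s\}$. Wang and Hu (\cite[proofs of Theorems~2 and~3]{WH25}; see also \cite[Section~3.1]{WH26}) proved that an optimal classical linear conversion satisfies
\[
\frac{t+(\lambda-1)r}{K}\,x+\Bigl(1-\frac ts\Bigr)y\ge(\lambda-1)r\ell .
\]
Substituting gives $1/\theta\ge1+\lambda r/s-r/t$. By~\eqref{eq:theta}, this means $\lambda g(s)\le rs/t$.

Now $\lambda g(s)$ is the mean of $\sum_i\min\{r,|E\cap F_i|\}$, where $F_1,\dots,F_\lambda$ partition $[K]$ into $k$-sets and $E$ is a random $s$-set. If $s\le k$, the sum is at least $r$, with strict inequality when $E$ meets two parts. If $s>k$, it is at least $rs/k$, with strict inequality when $0<|E\cap F_i|<k$ for some $i$. Both events have positive probability in their respective cases. So $\lambda g(s)>rs/t$, a contradiction.

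\item The gain is unbounded. Take $K=2k$ and $s=2r\le k$. The classical optimum~\cite{MR22split,WH25,SCR25} is $R/M=\frac13+\frac23\rho^F$, whereas Theorem~\ref{thm:capacity} gives $\Phi\le\rho^F+\frac1{2\sqrt r}$. For $k=r^2$ and $r\to\infty$, the total cost $(R+W)/M$ tends to $1/3$ in the classical model and to $0$ with regrouping.
\end{itemize}

The following table gives values of $R/M$ for some short codes.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$(\ki,\ri)\to(\kf,\rf)$ & classical & symbolwise & nodewise, compact & $c$\\ \hline
$(4,3)\to(2,1)$ & $0.571$ & $0.500$ & $0.500$ & $0.500$\\
$(12,6)\to(6,3)$ & $0.667$ & $0.549$ & $0.549$ & $0.500$\\
$(48,8)\to(24,4)$ & $0.444$ & $0.259$ & $0.259$ & $0.167$\\
$(10,4)\to(6,3)$ & -- & $0.609$ & $0.609$ & $0.600$\\
$(6,3)\to(12,4)$ & $0.750$ & $0.750$ & $0.343$ & $0.333$
\end{tabular}
\end{center}

Regrouping has a price outside the bandwidth. It needs finer bookkeeping. Each final codeword still tolerates $\rf$ failures, but the codewords overlap on the nodes, so more patterns of over $\rf$ failures destroy some small part of the data.

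Two questions remain. For nodewise downloads and placements that are not compact, we know the optimum only up to the error in Theorem~\ref{thm:capacity}. Also, our generic coefficients need large fields or, equivalently, larger symbols over a small field. Explicit constructions over fields of linear size with small symbols would be useful.

\appendix
\section{An Example with Two Subsymbols per Node}\label{app}

Let $(\ki,\ri;\kf,\rf)=(4,3;2,1)$ and $q\ge37$. These are the code parameters of the example in~\cite{WH25}, which reads $16$ subsymbols for $28$ data subsymbols and is optimal in the classical model. Here $\xi\sim\Hyp(4,2,3)$ is always at least $1$, so $\theta=1$ and $\Phi=1/2$.

Apply Lemma~\ref{lem:narrow} with
\[
\cF=\bigl\{\{1,2\},\{3,4\},\{1,3\},\{2,4\}\bigr\},\qquad d=2,\qquad b=0,\qquad(\gamma_1,\gamma_2,\gamma_3)=(2,1,1).
\]
For $|E|=1,2,3$, the minimum of $\varphi(E)$ is $2,3,4$, respectively. These are also the largest sums of one, two and three of the $\gamma_j$, so~\eqref{eq:hall} holds.

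We obtain a $[7,4,2]$ MDS array code in which four parity subsymbols form an invertible transform of the four final parities, such as those in~\eqref{eq:toy}. The conversion reads these four subsymbols and no data. Hence $R/M=4/8=\Phi$.

\begin{thebibliography}{99}

\bibitem{KRG19}
S.~Kadekodi, K.~V. Rashmi, and G.~R. Ganger, ``Cluster storage systems gotta have HeART: Improving storage efficiency by exploiting disk-reliability heterogeneity,'' in \emph{Proc. USENIX FAST}, 2019, pp.~345--358.

\bibitem{MR22}
F.~Maturana and K.~V. Rashmi, ``Convertible codes: Enabling efficient conversion of coded data in distributed storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~7, pp.~4392--4407, 2022.

\bibitem{MMR20}
F.~Maturana, V.~S.~C. Mukka, and K.~V. Rashmi, ``Access-optimal linear MDS convertible codes for all parameters,'' in \emph{Proc. IEEE ISIT}, 2020, pp.~577--582.

\bibitem{MR23}
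F.~Maturana and K.~V. Rashmi, ``Bandwidth cost of code conversions in distributed storage: Fundamental limits and optimal constructions,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~8, pp.~4993--5008, 2023.

\bibitem{MR22split}
F.~Maturana and K.~V. Rashmi, ``Bandwidth cost of code conversions in the split regime,'' in \emph{Proc. IEEE ISIT}, 2022, pp.~3262--3267.

\bibitem{WH25}
L.~Wang and S.~Hu, ``Lower bounds on conversion bandwidth for MDS convertible codes in split regime,'' arXiv:2511.00953, 2025.

\bibitem{SCR25}
S.~Singhvi, S.~Chopra, and K.~V. Rashmi, ``Tight lower bounds on the bandwidth cost of MDS convertible codes in the split regime,'' arXiv:2511.12279, 2025.

\bibitem{WH26}
L.~Wang and S.~Hu, ``Optimal conversion bandwidth for MDS convertible codes in the split regime with $r^F<k^F<r^I$,'' arXiv:2610.08349, 2026.

\bibitem{HG92}
M.~Holland and G.~A. Gibson, ``Parity declustering for continuous operation in redundant disk arrays,'' in \emph{Proc. ASPLOS}, 1992.

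\bibitem{TSAVK15}
C.~Tian, B.~Sasidharan, V.~Aggarwal, V.~A. Vaishampayan, and P.~V. Kumar, ``Layered exact-repair regenerating codes via embedded error correction and block designs,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~4, 2015.

\bibitem{ZHLZ18}
X.~Zhang, Y.~Hu, P.~P.~C. Lee, and P.~Zhou, ``Toward optimal storage scaling via network coding: From theory to practice,'' in \emph{Proc. IEEE INFOCOM}, 2018.

\bibitem{WSL20}
S.~Wu, Z.~Shen, and P.~P.~C. Lee, ``Enabling I/O-efficient redundancy transitioning in erasure-coded KV stores via elastic Reed--Solomon codes,'' in \emph{Proc. IEEE SRDS}, 2020.

\bibitem{YHWLF21}
Q.~Yao \emph{et al.}, ``StripeMerge: Efficient wide-stripe generation for large-scale erasure-coded storage,'' in \emph{Proc. IEEE ICDCS}, 2021.

\bibitem{CFGS86}
F.~R.~K. Chung, R.~L. Graham, P.~Frankl, and J.~B. Shearer, ``Some intersection theorems for ordered sets and graphs,'' \emph{J. Combin. Theory Ser.~A}, vol.~43, pp.~23--37, 1986.

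\bibitem{KM03}
R.~Koetter and M.~M\'edard, ``An algebraic approach to network coding,'' \emph{IEEE/ACM Trans. Netw.}, vol.~11, no.~5, pp.~782--795, 2003.

\end{thebibliography}

\end{document}
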